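\documentclass[a4paper,11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,xspace}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{observation}[theorem]{Observation}

\newcommand{\TSS}{\textsc{Target Set Selection}\xspace}
\newcommand{\MAJTSS}{\textsc{Majority Target Set Selection}\xspace}
\newcommand{\UNITSS}{\textsc{Uniform Target Set Selection}\xspace}
\newcommand{\RS}{\textsc{Row Shifting}\xspace}
\newcommand{\VS}{\textsc{Vector Sum}\xspace}
\newcommand{\W}[1]{\textsf{W[#1]}}
\newcommand{\FPT}{\textsf{FPT}\xspace}
\newcommand{\BigO}{\mathcal{O}}
\DeclareMathOperator{\nd}{nd}
\DeclareMathOperator{\tc}{tc}
\newcommand{\prob}[3]{\begin{center}\fbox{\begin{minipage}{.93\textwidth}
#1\par\smallskip
\begin{tabular}{@{}lp{.86\textwidth}@{}}
\emph{Input:} & #2\\
\emph{Task:} & #3
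\end{tabular}\end{minipage}}\end{center}}

\title{Target Set Selection in Dense Graph Classes:\\ Hardness from a Single Construction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We revisit the parameterized complexity of \TSS on dense graphs.
Dvořák, Knop, and Toufar proved that the problem is \W{1}-hard for the neighborhood diversity and for the twin cover number, and that its majority version is \W{1}-hard for the modular-width.
They gave a separate gadget reduction for each parameter.

We derive all three results from one lemma, in which an independent set acts as a clock and checks one inequality per tick.
The shorter proof also gives more.
Under ETH it excludes running time $g(k)n^{o(k)}$, rather than $g(k)n^{o(k/\log k)}$, for each of the three parameters, and it yields \W{2}-hardness for the neighborhood diversity.
\end{abstract}

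\section{Introduction}
Let $G=(V,E)$ be a graph in which every vertex $v$ has a nonnegative integer \emph{threshold} $f(v)$.
At the start, only the vertices of a chosen set $S$, the \emph{seeds}, are active.
In each round, every vertex $v$ with at least $f(v)$ active neighbors becomes active, and it stays so.
If all vertices are eventually active, then $S$ is a \emph{target set}.

\prob{\TSS}
{A graph $G$, thresholds $f$, and a budget $b$.}
{Decide whether some target set has at most $b$ vertices.}

In \MAJTSS the thresholds are $f(v)=\lceil \deg(v)/2\rceil$.

\subparagraph{Motivation}
The problem models the spread of influence in a social network~\cite{DR01,KKT03}.
It is also one of the rather few natural problems that stay hard for the neighborhood diversity and the twin cover number.
A short proof of this fact shows where the hardness comes from, and is easier to adapt to other problems.

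\subsection{Previous Results}
\TSS is solvable in polynomial time on trees~\cite{Chen09} and is \FPT for the vertex cover number~\cite{NNUW13}.
It is \W{1}-hard for the tree-width~\cite{BHLN11} and for the cluster vertex deletion number~\cite{CNNW14}.
The majority version is \W{1}-hard for the path-width~\cite{CNNW14}.
With bounded thresholds, the problem is \FPT for the clique-width~\cite{Hartmann18}.

The closest work is that of Dvořák, Knop, and Toufar~\cite{DKT}.
Besides two algorithms, they give three hardness reductions, each starting from \textsc{Colored Subgraph Isomorphism} and each with its own gadgets for selecting vertices, selecting edges, and testing incidence.
Their running time bounds rest on a theorem of Marx~\cite{Marx10}.
Knop et al.~\cite{KKMT} use a simplified form of the first reduction to prove the hardness of a different problem.
We know of no other proof of the three hardness results.

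\subsection{Our Results}
We number the theorems as in the arXiv version of~\cite{DKT}.
Our main result is a common proof of Theorems~\ref{thm:nd}, \ref{thm:tc}, and~\ref{thm:mw}, which~\cite{DKT} proves with \W{1}-hardness and the exponent $o(k/\log k)$.
Below, $n$ is the number of vertices, $g$ is an arbitrary function, and ETH is the Exponential-Time Hypothesis.

When the thresholds are \emph{uniform} (see Section~\ref{sec:prelim}), the neighborhood diversity makes the problem tractable.
For general thresholds it does not.

\begin{theorem}[\cite{DKT}]\label{thm:ndfpt}
\UNITSS is \FPT with respect to the neighborhood diversity.
\end{theorem}

\begin{theorem}\label{thm:nd}
With respect to the neighborhood diversity $k$, \TSS is \W{2}-hard, and hence \W{1}-hard.
Under ETH it cannot be solved in time $g(k)n^{o(k)}$.
\end{theorem}

The twin cover number behaves in the same way.

\begin{theorem}[\cite{DKT}]\label{thm:tcfpt}
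\UNITSS is \FPT with respect to the twin cover number.
\end{theorem}

\begin{theorem}\label{thm:tc}
With respect to the twin cover number $k$, \TSS is \W{1}-hard.
Under ETH it cannot be solved in time $g(k)n^{o(k)}$.
\end{theorem}

For the modular-width, majority thresholds are already hard.

\begin{theorem}\label{thm:mw}
With respect to the modular-width $k$, \MAJTSS is \W{1}-hard.
Under ETH it cannot be solved in time $g(k)n^{o(k)}$.
Both statements also hold for the restricted modular-width.
\end{theorem}

The new ingredient is Lemma~\ref{lem:clock}.
It lets the activation process test constraints one after another on the same gadgets, so no constraint needs a gadget of its own.
Few gadgets give Theorem~\ref{thm:nd}, and a short clock gives Theorems~\ref{thm:tc} and~\ref{thm:mw}.
The hardness proofs use neither Marx's theorem nor any result of~\cite{DKT}.

Two ideas do come from~\cite{DKT}: cliques whose vertices wake up in stages, and cliques of different sizes as a substitute for different thresholds in the majority setting.
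Adjusting degrees with pendant vertices is a known device~\cite{CNNW14,DKT}.
The encodings of the source problems are standard, and we credit them where they appear.

For completeness, Section~\ref{sec:positive} proves the two algorithmic theorems.
Both algorithms are those of~\cite{DKT}; we only shorten the exchange argument behind Theorem~\ref{thm:tcfpt}.
Section~\ref{sec:hardness} does not depend on that section.

\section{Preliminaries}\label{sec:prelim}
A set $A$ of vertices is \emph{closed} if every $v\notin A$ has fewer than $f(v)$ neighbors in $A$.
The activation process ends in the smallest closed set containing $S$.
In particular, the order in which eligible vertices are activated does not matter, and $S$ is a target set exactly when its only closed superset is~$V$.
The \emph{join} of two graphs is their disjoint union together with all edges between them.

\subparagraph{Neighborhood Diversity}
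Vertices $u,v$ are \emph{twins} if $N(u)\setminus\{v\}=N(v)\setminus\{u\}$.
A \emph{type} is a set of pairwise twins.
The neighborhood diversity $\nd(G)$ is the least number of types that partition $V$~\cite{Lampis12}.

\subparagraph{Twin Cover}
A set $X\subseteq V$ is a \emph{twin cover} if every edge of $G-X$ connects twins of~$G$.
The components of $G-X$ are then cliques of twins, called \emph{twin cliques}.
The least size of a twin cover is $\tc(G)$~\cite{Ganian11}.

\subparagraph{Uniform Threshold Function}
An instance of \UNITSS comes with a partition into $k$ types, or with a twin cover of size $k$.
The function $f$ is constant on each type, or on each twin clique, respectively.

\subparagraph{Modular-width}
A \emph{substitution} replaces each vertex of a template graph by a graph, and joins two of these graphs whenever their template vertices are adjacent.
A graph has modular-width at most $k$ if it can be built from single vertices by disjoint unions, joins, and substitutions into templates with at most $k$ vertices~\cite{GLO13}.
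For the \emph{restricted} modular-width~\cite{DKT}, only the last operation may be a substitution.

\subparagraph{Complexity Assumptions}
We use two textbook facts~\cite{Cygan15}.
First, deciding whether a graph has a dominating set of size at most $k$ is \W{2}-hard for the parameter $k$.
Second, deciding whether a $k$-partite graph with given parts has a clique of size $k$ (\textsc{Multicolored Clique}) is \W{1}-hard for the parameter $k$.

The \emph{size} $s$ of a 3-CNF formula is its number of variables plus its number of clauses.
By the sparsification lemma~\cite{IPZ01}, ETH~\cite{IP01} implies that, for some $\delta>0$, \textsc{3-SAT} cannot be solved in time $\BigO(2^{\delta s})$.

A \emph{splitting reduction} to a parameterized problem takes a 3-CNF formula and an integer $k$.
It returns an equivalent instance with parameter at most $Ck$, in time $\BigO(2^{Cs/k})$ for each fixed $k$, where $C$ is an absolute constant.
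Composing it with an \FPT reduction that increases the parameter at most linearly gives a splitting reduction again.

\begin{observation}\label{obs:eth}
Under ETH, a problem with a splitting reduction cannot be solved in time $g(\kappa)|I|^{o(\kappa)}$ on instances $I$ with parameter $\kappa$.
\end{observation}
\begin{proof}
For each fixed $k$ we would solve \textsc{3-SAT} in time $\BigO(2^{\varepsilon_k s})$, where $\varepsilon_k=(C/k)\cdot o(k)$ tends to zero.
(Interleaving the runs for $k=1,\dots,s$ even gives one algorithm with running time $2^{o(s)}$.)
\end{proof}

\section{Positive Results}\label{sec:positive}

\subsection{Uniformity and Twin Cover}
\begin{proof}[Proof of Theorem~\ref{thm:tcfpt}]
Let $X$ be the twin cover and $k=|X|$.
The \emph{kind} of a twin clique is the pair $(Q,r)$ of its neighborhood in $X$ and its threshold.
If $r>|Q|$, the clique must contain a seed, and by symmetry any of its vertices will do.
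Delete one of them, and decrease the budget and the positive thresholds of its neighbors by one.
Repeat this as long as possible, and reject if the budget becomes negative.
Now $X$ is a target set, so we may assume $b<k$.

There are at most $(k+1)2^k$ kinds.
Mark the $k$ largest cliques of each kind, or all of them if there are fewer.
Suppose a target set $S$ of size at most $b$ has $x>0$ seeds in an unmarked clique $C$ of kind $(Q,r)$.
Some marked clique $C'$ of this kind has no seed.
Move the $x$ seeds from $C$ to $C'$, obtaining $S'$.

We claim that $S'$ is a target set.
Otherwise let $A'\ne V$ be a closed superset of $S'$, and put $q=|A'\cap Q|$.
If $q\ge r$, then $A'$ contains $C$ and hence $S$, which is impossible.
So $q<r$.
Let $Y=C$ if $q+x\ge r$, and $Y=S\cap C$ otherwise.
In the first case $C'\subseteq A'$, so in both cases $|Y|\le|A'\cap C'|$.
Every vertex outside $C\cup C'$ is adjacent to all of $C\cup C'$ or to none of it.
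Therefore $(A'\setminus(C\cup C'))\cup Y$ is closed.
It contains $S$ and misses $C'$, a contradiction.

It thus suffices to distribute at most $b<k$ seeds among the vertices of $X$ and the marked cliques.
Up to symmetry there are $2^{\BigO(k^2)}$ ways to do so, and we test them all.
\end{proof}

\subsection{Neighborhood Diversity}
\begin{proof}[Proof of Theorem~\ref{thm:ndfpt}]
Let the types be $C_1,\dots,C_k$, with thresholds $f_1,\dots,f_k$.
Write $i\sim j$ if an edge has one end in $C_i$ and the other in $C_j$, allowing $i=j$.
The non-seeds of a type all become active in the same round.
Hence a set with $x_i$ seeds in each $C_i$ is a target set exactly when the types can be renumbered, in order of activation, so that for every $i$
\[
x_i=|C_i| \qquad\text{or}\qquad \sum_{j<i,\ j\sim i}|C_j|+\sum_{j\ge i,\ j\sim i}x_j\ \ge\ f_i .
\]
Try all $k!$ orders and all $2^k$ choices between the alternatives.
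Together with $0\le x_i\le|C_i|$ and $\sum_i x_i\le b$, each choice gives an integer linear program in $k$ variables.
The feasibility of such a program is \FPT in the number of variables~\cite{Lenstra83}.
\end{proof}

\section{Hardness}\label{sec:hardness}
All three reductions pass through the following problem, whose numbers are written in unary.

\prob{\RS}
{Positive integers $b,p,\ell$, \emph{rows} $w_1,\dots,w_p$, and \emph{demands} $c$.
The rows and $c$ are sequences of nonnegative integers indexed by $1,\dots,\ell$.
We set $w_j(y)=0$ for all other $y$.}
{Decide whether there are integers $x_1,\dots,x_p\ge0$ with sum $b$ such that
\[\textstyle\sum_{j=1}^p w_j(t+x_j)\ \ge\ c(t)\qquad\text{for } t=1,\dots,\ell.\]}

We will write instances as concatenations of \emph{blocks}.
A block is an interval of positions in which only the first position has a demand; the other demands are zero.
Number the entries of a block from $0$.
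If every $x_j$ is smaller than the length of the block, then the block imposes a single condition: taking entry $x_j$ of the block from each row $j$, the sum is at least the demand.

\subsection{The Clock Construction}

\subsubsection{Overview}
Each row gets a gadget, and all gadgets are joined to one independent set, the clock.
A gadget vertex wakes up when the number of active clock vertices, plus the number of seeds in its gadget, reaches its \emph{release time}.
So $x_j$ seeds put gadget $j$ ahead by $x_j$ ticks.
At tick $t$ this gadget will have released $M(t+x_j)+w_j(t+x_j)$ vertices.
The term with $M$ makes this count monotone, and its total over all gadgets is known because $\sum_j x_j=b$.
The threshold of the next clock vertex can therefore test the $t$-th inequality.

\subsubsection{Construction}
Let $M$ be the largest number in the rows and demands, and let $T=2b+\ell+1$.

\subparagraph{Row Gadget}
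For each row $j$ take any graph $H_j$, with a release time $\rho(v)$ for each vertex $v$, that has the following two properties.
\begin{enumerate}
\item For $y=1,\dots,\ell+b$, exactly $M+w_j(y)-w_j(y-1)$ vertices have release time $b+y$.
\item All other vertices have release time $T$.
Among them are $b$ \emph{hubs}, each adjacent to every other vertex of $H_j$.
\end{enumerate}
The numbers in the first item are nonnegative, and the release times there are smaller than~$T$.
Let $e(v)$ be the number of neighbors of $v$ in $H_j$ with a strictly smaller release time, and set
\[
f(v)=\rho(v)+e(v).
\]
Let $H$ be the disjoint union of $H_1,\dots,H_p$.

\subparagraph{Clock}
The clock is an independent set $Z=Z_0\cup\dots\cup Z_\ell$.
The parts $Z_0$ and $Z_\ell$ have $b+1$ vertices each, and the other parts are single vertices.
Thus $|Z|=T$, and $|Z_0\cup\dots\cup Z_{t-1}|=b+t$ for $1\le t\le\ell$.
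The vertices of $Z_t$ have threshold $\theta_t$, where
\[
\theta_0=b,\qquad \theta_t=b+M(pt+b)+c(t)\quad\text{for } 1\le t\le \ell .
\]
Since $0\le c(t)\le M$, we have $\theta_0\le\theta_1\le\dots\le\theta_\ell$.
The graph $G$ is the join of $Z$ and $H$.

\begin{lemma}\label{lem:clock}
The instance of \RS has a solution if and only if $(G,f)$ has a target set of size at most $b$.
\end{lemma}
\begin{proof}
Given integers $x_1,\dots,x_p\ge0$ with sum $b$ and given $1\le t\le\ell$, let
\[
B_t=\bigcup_{j=1}^p\{v\in V(H_j):\rho(v)\le b+t+x_j\}.
\]
The counts in the first property telescope, so gadget $j$ contributes $M(t+x_j)+w_j(t+x_j)$ vertices to $B_t$.
Summing over $j$ gives
\begin{equation}\label{eq:key}
b+|B_t|\ge\theta_t\quad\Longleftrightarrow\quad \sum_{j=1}^p w_j(t+x_j)\ge c(t).
\end{equation}

\emph{A solution gives a target set.}
Take $x_j$ hubs of each $H_j$ as seeds.
These $b$ seeds activate~$Z_0$.
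Suppose $Z_0,\dots,Z_{t-1}$ are active, where $1\le t\le \ell$.
We activate $B_t$ in order of release time.
When we reach $v\in B_t\cap V(H_j)$, it has $b+t$ active neighbors in the clock, $x_j$ neighboring seeds, and $e(v)$ active neighbors released earlier.
These sets are disjoint because hubs have release time $T>\rho(v)$.
So $v$ has at least $b+t+x_j+e(v)\ge f(v)$ active neighbors.
Now $H$ has at least $b+|B_t|$ active vertices, and by~\eqref{eq:key} they activate $Z_t$.

By induction, all $T$ clock vertices become active.
Since no release time exceeds $T$, the rest of $H$ follows in order of release time.

\emph{A target set gives a solution.}
Let $S$ be a target set with $|S|\le b$.
As $G$ has more than $b$ vertices, some vertex is activated in the first round.
All thresholds in $H$ exceed $b$, so this vertex lies in the clock, and it needs at least $b$ seeds in $H$.
Hence $S\cap Z=\emptyset$, and the numbers $x_j=|S\cap V(H_j)|$ have sum $b$.

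Suppose they violate the $t$-th inequality.
We show that
\[
A=S\cup B_t\cup Z_0\cup\dots\cup Z_{t-1}
\]
is closed; this is a contradiction, as $A$ misses $Z_t$.
A clock vertex outside $A$ has threshold at least $\theta_t$, and by~\eqref{eq:key} it has at most $b+|B_t|<\theta_t$ neighbors in $A$.
A vertex $v\in V(H_j)\setminus A$ has $\rho(v)>b+t+x_j$.
Its neighbors in $A$ are $b+t$ clock vertices, at most $x_j$ seeds, and at most $e(v)$ vertices of $B_t$.
This is fewer than $\rho(v)+e(v)=f(v)$.
\end{proof}

The simplest choice is to let each $H_j$ be a clique in which only the hubs have release time~$T$.
Then $G$ can be built in polynomial time.
The sets $V(H_1),\dots,V(H_p)$ and $Z$ are types, and $Z$ is a twin cover.
Hence
\begin{equation}\label{eq:params}
\nd(G)\le p+1\qquad\text{and}\qquad\tc(G)\le 2b+\ell+1 .
\end{equation}

\subsection{Neighborhood Diversity}
By~\eqref{eq:params}, we need hard instances with few rows.

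\begin{proof}[Proof of Theorem~\ref{thm:nd}]
Consider the following question.
Given sets $F_{ij}\subseteq\{1,\dots,u\}$ for $1\le i\le m$ and $1\le j\le k$, are there $x_1,\dots,x_k\in\{1,\dots,u\}$ such that for every $i$ some $j$ has $x_j\in F_{ij}$?

With $F_{ij}$ the closed neighborhood of vertex $i$ in a graph, this is \textsc{Dominating Set}.
So the question is \W{2}-hard for the parameter $k$.
It also has a splitting reduction, as in~\cite{PW10}.
Split the variables of a formula into $k$ groups of size at most $\lceil s/k\rceil$, and number the assignments of each group.
Let $F_{ij}$ consist of the assignments of group $j$ that satisfy clause $i$.

To express the question as \RS, take $b=ku$, $p=k+1$, and $m$ blocks, each of length $b+1$ and with demand $1$.
In row $j\le k$, entry $x$ of block $i$ is $1$ if $x\in F_{ij}$, and $0$ otherwise.
The last row is zero.
Block $i$ then says precisely that $x_j\in F_{ij}$ for some $j\le k$.
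An answer to the question extends to a solution by putting $x_{k+1}=b-x_1-\dots-x_k\ge0$.
Conversely, a solution gives an answer after values outside $\{1,\dots,u\}$ are replaced by~$1$.

Lemma~\ref{lem:clock} and~\eqref{eq:params} give, in polynomial time, an equivalent instance of \TSS with $\nd(G)\le k+2$.
Observation~\ref{obs:eth} completes the proof.
\end{proof}

\subsection{Twin Cover}
Now we may use many rows, but $b$ and $\ell$ must be small.

\begin{lemma}\label{lem:short}
\RS with the parameter $b+\ell$ is \W{1}-hard and has a splitting reduction.
\end{lemma}
\begin{proof}
In \VS we are given lists $A_1,\dots,A_q$ of vectors in $\mathbb{Z}^d$, written in unary.
We must choose one vector from each list so that the sum is zero.
The parameter is $q+d$.
We first recall why this problem has both properties.

For \W{1}-hardness (cf.~\cite{ALW14}), take an instance of \textsc{Multicolored Clique} with parts $V_1,\dots,V_k$, and name its vertices by distinct positive integers.
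Use one coordinate for each ordered pair $(i,j)$ of distinct parts, one list for each part, and one list for each unordered pair of parts.
A vertex $u\in V_i$ gives a vector with entry $u$ in every coordinate $(i,j)$.
An edge between $u\in V_i$ and $v\in V_j$ gives a vector with $-u$ in coordinate $(i,j)$ and $-v$ in coordinate $(j,i)$.
All other entries are zero.
The sum vanishes exactly when the chosen edges connect the chosen vertices.

The splitting reduction is the textbook reduction to \textsc{Subset Sum}~\cite{CLRS}, cut into pieces as in~\cite{PW10}.
Add two fresh variables to every clause.
The original formula is satisfiable exactly when some assignment makes precisely three literals true in every enlarged clause.
Split the variables evenly into $k$ groups, and likewise the clauses.
Each group of variables gives a list, with one vector in $\mathbb{Z}^k$ for each of its assignments.
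Coordinate $i$ of this vector is a number in base $6$ with one digit for each clause of the $i$-th clause group.
The digit counts the literals of that clause that the assignment makes true.
A last list holds one vector, whose coordinates are the negatives of the corresponding numbers with all digits $3$.
Clauses have at most five literals, so no carries occur when one vector from each of the first $k$ lists is added.
The instance is therefore equivalent to the formula.
It has $q+d=2k+1$, and size $2^{\BigO(s/k)}$ for fixed $k$.

It remains to express \VS as \RS.
Let $W$ be the largest absolute value of an entry.
Take $b=q$, one row for each vector of each list, and the following blocks.
\begin{center}
\begin{tabular}{|l|c|l|c|}
\hline
Block & Length & Entries in the row of a vector $a$ & Demand\\
\hline
one initial block & $b+1$ & $(0,1,0,\dots,0)$ & $b$\\
one for each list $A_i$ & $2$ & $(0,1)$ in rows from $A_i$, else $(0,0)$ & $1$\\
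one for each coordinate $i$ & $2$ & $(0,W+a_i)$ & $bW$\\
one for each coordinate $i$ & $2$ & $(0,W-a_i)$ & $bW$\\
\hline
\end{tabular}
\end{center}
Since $\sum_j x_j=b$, the initial block says that exactly $b$ of the $x_j$ are $1$ and the rest are $0$.
This chooses $b=q$ vectors.
The list blocks say that one of them comes from each list.
The remaining blocks say that their sum is both at least zero and at most zero in every coordinate.
Finally, $b+\ell=4q+4d+1$.
\end{proof}

Theorem~\ref{thm:tc} follows from Lemmas~\ref{lem:short} and~\ref{lem:clock}, the bound~\eqref{eq:params}, and Observation~\ref{obs:eth}.

\subsection{Modular-width}
We start from Lemma~\ref{lem:short} again, and use the freedom in the choice of the gadgets.

\subsubsection{Balanced Row Gadgets}
Multiply all entries and demands by $(2T)!$.
This changes neither the solutions nor $b$, $\ell$, and~$T$.
For $b<r\le T$ let $s_r=2r+1-b$.
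As $1\le s_r\le 2T$, every $s_r$ now divides $M$ and all entries.

Each gadget has $Q=M(\ell+b)$ vertices with release time below $T$.
Add the $b$ hubs and $Q+s_T$ further vertices with release time $T$.
For each $r$, partition the non-hubs with release time $r$ into cliques of size $s_r$.
These cliques and the edges at the hubs are the only edges of $H_j$.

A non-hub with release time $r$ has $e(v)=0$ and degree $(s_r-1)+b=2r$ in $H$.
A hub has $e(v)=Q$ and degree $(b-1)+2Q+s_T=2(T+Q)$ in $H$.
Thus
\begin{equation}\label{eq:balanced}
\deg_H(v)=2f(v)\qquad\text{for every } v\in V(H).
\end{equation}

\subsubsection{Finishing the Reduction}
\begin{proof}[Proof of Theorem~\ref{thm:mw}]
Let $(G,f)$ be the clock construction with balanced gadgets, and let $N=|V(H)|$.
Add a set $F$ of $T$ new vertices to the clock, and a set $D$ of $N$ isolated vertices to $H$.
That is, let $G_1$ be the join of the independent set $Z\cup F$ with the disjoint union of $H$ and $D$.
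The table gives the degrees in $G_1$, using~\eqref{eq:balanced}, and defines thresholds $f_1$.
\begin{center}
\begin{tabular}{|l|c|c|c|c|}
\hline
 & $v\in V(H)$ & $v\in D$ & $v\in Z$ & $v\in F$\\
\hline
Degree & $2f(v)+2T$ & $2T$ & $2N$ & $2N$\\
Threshold $f_1(v)$ & $f(v)+T$ & $T$ & $f(v)+N$ & $2N+1$\\
\hline
\end{tabular}
\end{center}
Every target set of $G_1$ contains $F$, and $F$ activates $D$.
Then $F\cup D$ supplies exactly $f_1(v)-f(v)$ active neighbors to each $v\in V(G)$.
So the minimum size of a target set has grown by exactly~$T$.

Next attach $2f_1(v)-2N>0$ pendant vertices of threshold $1$ to each $v\in Z\cup F$, obtaining~$G_2$.
All thresholds in $G_2$ are majority thresholds.
The minimum size of a target set is unchanged.
Indeed, a pendant seed can be replaced by its neighbor, and a pendant non-seed becomes active exactly one round after its neighbor.
By Lemma~\ref{lem:clock}, the instance of \RS has a solution if and only if $G_2$ has a target set of size at most $b+T$.

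Each $H_j$ is the join of a clique with a disjoint union of cliques, so the union of $H$ and $D$ is built without substitution.
The graph $G_2$ then arises from a single substitution.
Its template has one vertex for this union and two for each $v\in Z\cup F$: one for $v$ and one for its pendant vertices.
Hence the restricted modular-width of $G_2$, and with it the modular-width, is at most $4T+1=\BigO(b+\ell)$.

The construction takes time polynomial in $(2T)!$ and in the size of the original instance, so it is an \FPT reduction.
Lemma~\ref{lem:short} and Observation~\ref{obs:eth} complete the proof.
\end{proof}

\section{Conclusions}
One construction accounts for all three hardness results of~\cite{DKT}.
For general thresholds, the problem is already hard on the join of an independent set with a disjoint union of cliques, whether we bound the number of cliques or the size of the independent set.

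The exponent in Theorem~\ref{thm:nd} is optimal up to a constant factor.
Exchanging a seed for a non-seed twin of at least the same threshold preserves target sets.
So it suffices to guess the number of seeds in each of the $k$ types, which takes time $n^{\BigO(k)}$.

The reductions of~\cite{DKT} have one feature, not part of the theorem statements, that ours lack: their activation processes end after a constant number of rounds.
We do not know whether the bound $n^{o(k)}$ can be obtained with constantly many rounds.

\end{document}
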